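\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\m}{{\bf m}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\As}{{\mathbb A}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\Id}{{\mathbb I}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Dv}{div}

\title[A short construction of global weak solutions]
{A Short Construction of Global Weak Solutions for the Degenerate Compressible Navier-Stokes Equations}
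\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76N10}
\keywords{Compressible Navier-Stokes equations, degenerate viscosity, vacuum, weak solutions, Bresch-Desjardins entropy.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Vasseur and Yu on global weak solutions of the compressible Navier-Stokes equations with viscosity $\mu(\rho)=\rho$. It covers large data with vacuum, for $\gamma>1$ in dimension two and $1<\gamma<3$ in dimension three. We regularize the equations by a semilinear heat flow which decreases the energy, the Bresch-Desjardins entropy and the Mellet-Vasseur functional. When the dissipation of this flow is too large, we suspend the fluid equations and let the heat flow act alone. The entropy inequality shows that these pauses have a small total length. The approximate solutions are piecewise smooth, they come from the contraction principle, and one passage to the limit concludes the proof.
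\end{abstract}

\maketitle

\section{Introduction}

Global weak solutions of the compressible Navier-Stokes equations with degenerate viscosity have been known to exist since 2015, but their construction has remained long. The purpose of this paper is to give a short one. On the torus $\Om=\mathbb T^d$ of volume one, $d=2$ or $3$, we consider
\begin{equation}\label{NS}
\begin{split}
&\rho_t+\Dv(\rho\bu)=0,\\
&(\rho\bu)_t+\Dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma-\Dv(\rho\DD\bu)=0,
\end{split}
\end{equation}
together with
\begin{equation}\label{data}
\rho|_{t=0}=\rho_0,\qquad \rho\bu|_{t=0}=\m_0 .
\end{equation}
The unknowns are the density $\rho$ and the velocity $\bu$. We write $(\nabla\bu)_{ij}=\partial_ju_i$, we take the divergence of a matrix row by row, and we denote by $\DD\bu$ and $\As\bu$ the symmetric and antisymmetric parts of $\nabla\bu$. The adiabatic exponent satisfies
\begin{equation}\label{gamma}
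\gamma>1\ \text{ if } d=2,\qquad 1<\gamma<3\ \text{ if } d=3 .
\end{equation}
For $d=\gamma=2$, \eqref{NS} is a viscous shallow water system, and the question of its global solvability goes back to Lions \cite{Lions}.

\vskip0.3cm

For constant viscosity coefficients, weak solutions with large data and vacuum were obtained by Lions \cite{Lions} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Their theory relies on a bound on $\nabla\bu$, which is lost when the viscosity vanishes with the density. Bresch, Desjardins and Lin \cite{BDL,BD} discovered that \eqref{NS} has in exchange a second entropy, the BD entropy, which controls $\nabla\sqrt\rho$. This led to existence results in the presence of drag forces or of a cold pressure, see \cite{BD,BD2006,BDZ}. Without such terms one must rule out concentrations in $\rho\bu\otimes\bu$. Mellet and Vasseur \cite{MV} did so for sequences of smooth solutions, by propagating a bound on
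\begin{equation}\label{phi}
\int_\Om\rho\,\varphi(\bu)\,dx,\qquad\text{where }\ \varphi(\bu)=(1+|\bu|^2)\ln(1+|\bu|^2).
\end{equation}
It then remained to find approximate solutions which exist for all time and respect these estimates.

\vskip0.3cm

This was solved independently by Vasseur and Yu \cite{VY} and by Li and Xin \cite{LX}. The proof in \cite{VY} starts from weak solutions of a quantum Navier-Stokes system with two drag forces. These are built in \cite{VY1} from a Galerkin scheme with four more regularizations. The bound on \eqref{phi} is then derived for weak solutions, using commutator estimates, three cut-off functions and a succession of limits. Lacroix-Violet and Vasseur \cite{LV} replaced this bound by a renormalization in the velocity. They obtain solutions for all $\gamma>1$, with no bound on \eqref{phi} assumed or concluded, but they still need \cite{VY1} and the commutator estimates. Their strategy is followed in \cite{BVY} and recently in \cite{JP}. Li and Xin, who assume $\rho_0|\bu_0|^{2+\eta}\in L^1$, use instead a quasilinear parabolic approximation. They prove its global regularity by De Giorgi iterations and parabolic $L^p$ theory; see also \cite{LT}.

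\vskip0.3cm

In the present proof we never renormalize a weak solution, and we never prove global regularity for a regularized fluid system. Local existence turns out to be enough.

\vskip0.3cm

The energy inequality for \eqref{NS} is
\begin{equation}\label{energy}
\begin{split}
\int_\Om\Big(\frac12\rho|\bu|^2+\frac{\rho^\gamma}{\gamma-1}\Big)(t)\,dx
&+\int_0^t\!\int_\Om\rho|\DD\bu|^2\,dx\,ds\\
&\le\int_\Om\Big(\frac12\rho_0|\bu_0|^2+\frac{\rho_0^\gamma}{\gamma-1}\Big)dx,
\end{split}
\end{equation}
where $\bu_0=\m_0/\rho_0$ if $\rho_0>0$, and $\bu_0=0$ otherwise. The BD entropy is the energy computed with the velocity $\bw=\bu+\nabla\ln\rho$. We ask that these two quantities and \eqref{phi} be finite initially:
\begin{equation}\label{hyp}
\begin{split}
&0\le\rho_0\in L^\gamma(\Om),\qquad\nabla\sqrt{\rho_0}\in L^2(\Om),\\
&\m_0\in L^1(\Om),\qquad \m_0=0\ \text{ on }\{\rho_0=0\},\\
&\rho_0|\bu_0|^2\in L^1(\Om),\qquad \rho_0\varphi(\bu_0)\in L^1(\Om).
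\end{split}
\end{equation}

Let $g(\rho)=\rho^{-2}-\rho$. Given a function of time $a(t)\in(0,1]$, we set $b=1-a$ and consider
\begin{equation}\label{app}
\begin{split}
&\rho_t+b\Dv(\rho\bu)=a\big(\Delta\rho+g(\rho)\big),\\
&(\rho\bu)_t+b\Dv\big(\rho\bu\otimes\bu+\rho^\gamma\Id-\rho\DD\bu\big)
=a\big(\Delta(\rho\bu)+g'(\rho)\rho\bu\big).
\end{split}
\end{equation}
The right hand side of the second equation is the linearization of that of the first. It therefore acts in the same way on $\rho\bu$ and on $\nabla\rho$, which is why it is compatible with the BD entropy. Since \eqref{app} does not conserve mass, we normalize the internal energy as
$$
\Pi(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}\ge0,
$$
and we put
$$
\cE=\int_\Om\Big(\frac12\rho|\bu|^2+\Pi(\rho)\Big)dx,\quad
\cB=\int_\Om\Big(\frac12\rho|\bw|^2+\Pi(\rho)\Big)dx,\quad
\cH=\cE+\cB .
$$
We call a solution of \eqref{app} \emph{piecewise smooth} if it is continuous, $\rho>0$, and every bounded time interval splits into finitely many intervals on which $a$ is constant and $(\rho,\bu)$ is $C^\infty$ up to the endpoints. Our first result provides such solutions.

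\begin{Theorem}\label{thm app}
Assume \eqref{gamma} and let $0<\e<1$. Let $\bar\rho>0$ and $\bar\bu$ be smooth on $\Om$, with
$$
\cH(\bar\rho,\bar\bu)+\int_\Om\bar\rho\,\varphi(\bar\bu)\,dx\le K .
$$
Then there are a function $a:[0,\infty)\to\{\e,1\}$ and a global piecewise smooth solution of \eqref{app} starting from $(\bar\rho,\bar\bu)$ such that
\begin{equation}\label{pauses}
\big|\{t\ge0:\ a(t)=1\}\big|\le K\e
\end{equation}
and, for every $T>0$,
\begin{equation}\label{MV}
\sup_{0\le t\le T}\int_\Om\rho\,\varphi(\bu)\,dx\le C(K,T,\gamma).
\end{equation}
\end{Theorem}

Let $Q=(0,T)\times\Om$. Following \cite{VY}, we say that $(\rho,\bu)$ is a \emph{weak solution} of \eqref{NS}-\eqref{data} on $(0,T)$ when
\begin{itemize}
\item \eqref{NS} and \eqref{data} hold in the sense of distributions, on $Q$ and on $\Om$ respectively;
\item \eqref{energy} holds for almost every $t\in(0,T)$;
\item $\rho\ge0$, and
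\begin{gather*}
\rho^\gamma,\ \rho\varphi(\bu)\in L^\infty(0,T;L^1(\Om)),\qquad
\sqrt\rho\,\bu,\ \nabla\sqrt\rho\in L^\infty(0,T;L^2(\Om)),\\
\nabla\rho^{\gamma/2},\ \sqrt\rho\,\nabla\bu\in L^2(Q).
\end{gather*}
\end{itemize}

\begin{Remark}
As usual in the presence of vacuum (see \cite{MV,LV}), $\sqrt\rho\,\nabla\bu$ denotes the matrix field $\GG$ which vanishes on $\{\rho=0\}$ and satisfies
\begin{equation}\label{G}
\nabla(\rho\bu)=\sqrt\rho\,\GG+2\sqrt\rho\,\bu\otimes\nabla\sqrt\rho
\end{equation}
in the sense of distributions. If $\GG^s$ is its symmetric part, then $\rho\DD\bu=\sqrt\rho\,\GG^s$ and $\rho|\DD\bu|^2=|\GG^s|^2$. In the arXiv version of \cite{VY}, the upper limit $t$ of the time integral in \eqref{energy} is misprinted as $T$.
\end{Remark}

Letting $\e\to0$ in Theorem \ref{thm app}, we obtain the existence theorem of Vasseur and Yu \cite[Theorem 1.2]{VY}.

\begin{Theorem}\label{thm main}
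Assume \eqref{gamma} and \eqref{hyp}. Then, for every $T>0$, the problem \eqref{NS}-\eqref{data} has a weak solution on $(0,T)$.
\end{Theorem}

The idea is the following. The right hand side of \eqref{app} dissipates $\cH$ at a rate at least $a\cD$, for a functional $\cD$ which controls $(\ln\rho,\bu)$ in $H^2\times H^1$. This norm is subcritical. So, from any state with $\cD\le1/\e$, the system with $a=\e$ can be solved during a time which depends only on $\e$. If $\cD>1/\e$ at the end of this time, we switch to $a=1$ until $\cD$ is back to $1/\e$. During such a pause, \eqref{app} reduces to a scalar heat equation and a linear one, and $\cH$ decreases at a rate at least $1/\e$. All the pauses together thus last at most $K\e$, and they disappear in the limit.

\begin{Remark}
Several ingredients come from earlier work. It is classical that diffusing the conserved variables dissipates convex entropies, see \cite{DiP,GP}. A negative power of $\rho$ as a source of mass, with a matching friction, is used in the scheme of Li and Xin, see \cite{LX,LT}. The equation for $\bw$ is that of \cite{BD,BDZ}, and \eqref{Jungel} below is an inequality of J\"ungel \cite{J}. Restarting a local solution at times of moderate dissipation is inspired by Leray's epochs of regularity \cite{Leray}. Section \ref{sec MV} and the compactness argument of Section \ref{sec limit} follow Mellet and Vasseur \cite{MV}. To our knowledge, the system \eqref{app} and the switching construction are new.

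No result of these papers is used without proof. We rely only on Sobolev inequalities, the contraction principle and the implicit function theorem, the basic theory of the scalar heat equation, and the Aubin-Lions lemma.
\end{Remark}

Section \ref{sec entropy} contains the entropy inequalities for \eqref{app}. In Section \ref{sec constr} we build the approximate solutions, and in Section \ref{sec MV} we finish the proof of Theorem \ref{thm app}. Theorem \ref{thm main} is proved in Section \ref{sec limit}.

\section{Approximation of the energy and of the BD entropy}\label{sec entropy}

In this section $(\rho,\bu)$ is a smooth solution of \eqref{app} with $\rho>0$, on an interval where $a$ is constant. The energy, BD and Mellet-Vasseur estimates all come from the following computation.

\begin{Lemma}\label{lem beta}
Let $(\bv,\mathbf S)$ be either $(\bu,\DD\bu)$ or $(\bw,\As\bu)$. Let $\beta\in C^2(\R^d)$ be convex and nonnegative, with $\beta(0)=0$. Then
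\begin{equation*}
\begin{split}
\frac{d}{dt}\int_\Om\rho\beta(\bv)\,dx
&+b\int_\Om(\rho\mathbf S-\rho^\gamma\Id):\nabla\big(\beta'(\bv)\big)\,dx\\
&+a\int_\Om\Big(\rho\sum_j\partial_j\bv\cdot\beta''(\bv)\partial_j\bv+2\rho^{-2}\beta(\bv)\Big)dx\le0 .
\end{split}
\end{equation*}
\end{Lemma}

\begin{proof}
The gradient of the first equation of \eqref{app} is
$$
(\nabla\rho)_t+b\Dv\big(\nabla\rho\otimes\bu+\rho(\nabla\bu)^T\big)
=a\big(\Delta\nabla\rho+g'(\rho)\nabla\rho\big).
$$
We have $\rho\bw=\rho\bu+\nabla\rho$ and $\DD\bu-(\nabla\bu)^T=\As\bu$. Hence both pairs $(\bv,\mathbf S)$ satisfy
$$
(\rho\bv)_t+b\Dv\big(\rho\bv\otimes\bu+\rho^\gamma\Id-\rho\mathbf S\big)
=a\big(\Delta(\rho\bv)+g'(\rho)\rho\bv\big).
$$
Subtract $\bv$ times the equation for $\rho$. Since $\rho g'(\rho)-g(\rho)=-3\rho^{-2}$, we get
\begin{equation}\label{v}
\begin{split}
\rho\bv_t+b\rho(\bu\cdot\nabla)\bv={}&b\Dv(\rho\mathbf S-\rho^\gamma\Id)\\
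&+a\big(\rho\Delta\bv+2(\nabla\rho\cdot\nabla)\bv-3\rho^{-2}\bv\big).
\end{split}
\end{equation}
Now multiply \eqref{v} by $\beta'(\bv)$ and add $\beta(\bv)$ times the equation for $\rho$:
\begin{equation*}
\begin{split}
&(\rho\beta(\bv))_t+b\Dv(\rho\beta(\bv)\bu)-b\,\beta'(\bv)\cdot\Dv(\rho\mathbf S-\rho^\gamma\Id)\\
&\quad=a\Big(\Delta(\rho\beta(\bv))-\rho\sum_j\partial_j\bv\cdot\beta''(\bv)\partial_j\bv
+g(\rho)\beta(\bv)-3\rho^{-2}\bv\cdot\beta'(\bv)\Big).
\end{split}
\end{equation*}
By convexity, $\bv\cdot\beta'(\bv)\ge\beta(\bv)\ge0$. As $g(\rho)\le\rho^{-2}$, the sum of the last two terms in the bracket is at most $-2\rho^{-2}\beta(\bv)$. We conclude by integrating over $\Om$.
\end{proof}

The function
$$
q(\rho)=-g(\rho)\Pi'(\rho)=\frac{\gamma}{\gamma-1}(\rho-\rho^{-2})(\rho^{\gamma-1}-1)
$$
is nonnegative, and it tends to $+\infty$ as $\rho\to0$ and as $\rho\to\infty$. We define the dissipation
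$$
\cD=\int_\Om\Big(\rho\big(|\nabla\bu|^2+|\nabla\bw|^2\big)
+\rho^{-2}\big(|\bu|^2+|\bw|^2\big)+q(\rho)\Big)dx .
$$

\begin{Lemma}\label{lem entropy}
We have
\begin{gather}
\frac{d\cE}{dt}+\int_\Om\rho|\DD\bu|^2\,dx\le0,\label{E}\\
\frac{d\cH}{dt}+\frac4\gamma\int_\Om|\nabla\rho^{\gamma/2}|^2\,dx
+b\int_\Om\rho|\nabla\bu|^2\,dx+a\cD\le0.\label{H}
\end{gather}
\end{Lemma}

\begin{proof}
Multiplying the equation for $\rho$ by $\Pi'(\rho)$ gives
\begin{equation}\label{Pi}
\frac{d}{dt}\int_\Om\Pi(\rho)\,dx+b\int_\Om\rho^\gamma\Dv\bu\,dx
+a\int_\Om\Big(\frac4\gamma|\nabla\rho^{\gamma/2}|^2+q(\rho)\Big)dx=0 .
\end{equation}
We add \eqref{Pi} to Lemma \ref{lem beta} with $\beta(\bv)=|\bv|^2/2$. For $\bv=\bu$ the pressure terms cancel, and
\begin{equation}\label{E1}
\frac{d\cE}{dt}+b\int_\Om\rho|\DD\bu|^2\,dx
+a\int_\Om\big(\rho|\nabla\bu|^2+\rho^{-2}|\bu|^2+q(\rho)\big)\,dx\le0 .
\end{equation}
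This implies \eqref{E}, because $a+b=1$. For $\bv=\bw$, we have $\As\bu:\nabla\bw=|\As\bu|^2$ since $\nabla^2\ln\rho$ is symmetric, and the pressure terms leave
$$
-b\int_\Om\rho^\gamma\Delta\ln\rho\,dx=\frac{4b}{\gamma}\int_\Om|\nabla\rho^{\gamma/2}|^2\,dx .
$$
Therefore
$$
\frac{d\cB}{dt}+\int_\Om\Big(\frac4\gamma|\nabla\rho^{\gamma/2}|^2+b\rho|\As\bu|^2\Big)dx
+a\int_\Om\big(\rho|\nabla\bw|^2+\rho^{-2}|\bw|^2\big)\,dx\le0 .
$$
Adding \eqref{E1} yields \eqref{H}.
\end{proof}

\section{Construction of the approximate solutions}\label{sec constr}

We first show that $\cD$ controls a subcritical norm. No equation is involved in this step.

\begin{Lemma}\label{lem coercive}
If $\rho>0$ and $\bu$ are smooth on $\Om$ and $\cD(\rho,\bu)\le M$, then
$$
\|\ln\rho\|_{H^2(\Om)}+\|\bu\|_{H^1(\Om)}\le C(M,\gamma).
$$
\end{Lemma}

\begin{proof}
Let $\sigma=\ln\rho$. Since $\nabla\sigma=\bw-\bu$,
\begin{equation}\label{sigma}
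\int_\Om\big(\rho|\nabla^2\sigma|^2+\rho^{-2}|\nabla\sigma|^2\big)\,dx\le2M .
\end{equation}
Using $\rho\nabla\sigma=\nabla\rho$ and integrating by parts, we find
$$
\int_\Om\rho|\nabla\sigma|^4\,dx=-\int_\Om\rho\Dv\big(|\nabla\sigma|^2\nabla\sigma\big)\,dx
\le4\int_\Om\rho|\nabla\sigma|^2|\nabla^2\sigma|\,dx .
$$
The Cauchy-Schwarz inequality then gives
\begin{equation}\label{Jungel}
\int_\Om\rho|\nabla\sigma|^4\,dx\le16\int_\Om\rho|\nabla^2\sigma|^2\,dx .
\end{equation}
By H\"older's inequality,
$$
\int_\Om|\nabla\sigma|^{10/3}\,dx
\le\Big(\int_\Om\rho|\nabla\sigma|^4\,dx\Big)^{2/3}\Big(\int_\Om\rho^{-2}|\nabla\sigma|^2\,dx\Big)^{1/3}\le32M .
$$
As $10/3>d$, Morrey's inequality bounds $\max\sigma-\min\sigma$ in terms of $M$. Moreover $q(\rho(x_0))\le M$ at some point $x_0$, so that $|\sigma(x_0)|\le C(M,\gamma)$. Hence $\|\sigma\|_{L^\infty}\le C(M,\gamma)$. The weights $\rho$ and $\rho^{-2}$ in \eqref{sigma} and in $\cD$ are thus bounded from below, and the lemma follows.
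\end{proof}

Next we solve \eqref{app} for each of the two values of $a$.

\begin{Lemma}\label{lem exist}
Let $\bar\rho>0$ and $\bar\bu$ be smooth initial data.
\begin{itemize}
\item[a.] For $a\equiv1$, \eqref{app} has a smooth solution with $\rho>0$ on $[0,\infty)$.
\item[b.] For $a\equiv\e\in(0,1)$, if $\cD(\bar\rho,\bar\bu)\le1/\e$, then \eqref{app} has a smooth solution with $\rho>0$ on $[0,h_\e]$, where $h_\e>0$ depends only on $\e$ and $\gamma$.
\end{itemize}
\end{Lemma}

\begin{proof}
a. The first equation is $\rho_t=\Delta\rho+g(\rho)$, with $g\ge0$ on $(0,1]$ and $g\le0$ on $[1,\infty)$. By the maximum principle, $\rho$ stays between $\min(1,\min\bar\rho)$ and $\max(1,\max\bar\rho)$. Since $g$ is smooth on this interval, $\rho$ is global and smooth. The second equation is then a linear heat equation for $\rho\bu$, with the smooth potential $g'(\rho)$.

\vskip0.2cm
b. We use the unknown $U=(\sigma,\bu)$, where $\rho=e^\sigma$. By \eqref{v}, the system \eqref{app} is equivalent to the semilinear system $U_t=\cL U+F(U)$, where $F=(F_1,F_2)$ and
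\begin{align*}
\cL U&=\big(a\Delta\sigma,\ a\Delta\bu+b\Dv\DD\bu\big),\\
F_1(U)&=a\big(|\nabla\sigma|^2+e^{-3\sigma}-1\big)-b\big(\bu\cdot\nabla\sigma+\Dv\bu\big),\\
F_2(U)&=a\big(2(\nabla\sigma\cdot\nabla)\bu-3e^{-3\sigma}\bu\big)\\
&\qquad+b\big((\DD\bu)\nabla\sigma-(\bu\cdot\nabla)\bu-\gamma e^{(\gamma-1)\sigma}\nabla\sigma\big).
\end{align*}
Let $X=H^{7/4}\times H^1$ and $Y=L^2\times H^{-3/4}$. The operator $\cL$ has constant coefficients and acts separately on $\sigma$ and $\bu$. Its symbol is a symmetric matrix bounded from above by $-\e|\xi|^2$. Thus, by Fourier series,
$$
\|e^{t\cL}\|_{X\to X}\le1,\qquad\|e^{t\cL}\|_{Y\to X}\le C_\e\,t^{-7/8}\qquad\text{for }0<t\le1 .
$$
For $d\le3$, the space $H^{7/4}$ is an algebra contained in $L^\infty$, we have $H^{3/4}\subset L^4$, and by duality $L^{4/3}\subset H^{-3/4}$. So the norm of $X$ controls $\nabla\sigma$ and $\bu$ in $L^4$, $\nabla\bu$ in $L^2$, and the exponentials in $L^\infty$. It follows that $F_1(U)\in L^2$ and $F_2(U)\in L^{4/3}$. Being made of bounded linear and bilinear maps and of exponentials in a Banach algebra, $F:X\to Y$ is $C^\infty$, and it is bounded and Lipschitz on bounded sets.

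By Lemma \ref{lem coercive}, the initial value lies in an open ball $\{\|\bar U\|_X<R\}$, with $R=R(\e,\gamma)$. Since $t^{-7/8}$ is integrable at $0$, there is $h_\e\in(0,1]$ such that, for every $\bar U$ in this ball, the map
$$
U\mapsto e^{t\cL}\bar U+\int_0^te^{(t-s)\cL}F(U(s))\,ds
$$
sends the closed ball of radius $R+1$ of $C([0,h_\e];X)$ into its interior, with Lipschitz constant at most $1/2$. Its fixed point $U$ solves the system.

Smoothness follows from the usual translation argument (cf.\ \cite{Ang}). By the implicit function theorem, the fixed point is a $C^\infty$ function of $\bar U$. By uniqueness, the fixed point associated with $\bar U(\cdot+y)$ is $U(\cdot,\cdot+y)$. For smooth $\bar U$, the map $y\mapsto\bar U(\cdot+y)$ is $C^\infty$ with values in $X$. Hence all the space derivatives of $U$ belong to $C([0,h_\e];X)$, and the equation gives the regularity in time.
\end{proof}

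We can now construct the solution of Theorem \ref{thm app}. Let $t_0=0$, and suppose that the solution is defined up to the time $t_k$. We continue it with $a=1$, by part a.\ of Lemma \ref{lem exist}, until the time
$$
s_k=\inf\{t\ge t_k:\ \cD(t)\le1/\e\},
$$
which may be equal to $t_k$. On $[t_k,s_k)$, \eqref{H} gives $d\cH/dt\le-1/\e$. Since $\cH\ge0$, the time $s_k$ is finite, and
\begin{equation}\label{cost}
s_k-t_k\le\e\big(\cH(t_k)-\cH(s_k)\big).
\end{equation}
By continuity, $\cD(s_k)\le1/\e$. So part b.\ of Lemma \ref{lem exist} continues the solution from $s_k$, with $a=\e$, up to $t_{k+1}=s_k+h_\e$.

As $t_k\ge kh_\e$, this defines a piecewise smooth solution for all $t\ge0$. The function $\cH$ is continuous and nonincreasing in time, so summing \eqref{cost} over $k$ gives \eqref{pauses}.

Finally, we integrate \eqref{H} in time. We have $\cD\ge\int_\Om\rho|\nabla\bu|^2\,dx$ and $a+b=1$. Also, $2\nabla\sqrt\rho=\sqrt\rho\,(\bw-\bu)$ and $\rho^\gamma\le C(1+\Pi(\rho))$. Hence
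\begin{equation}\label{bounds}
\begin{split}
&\sup_{t\ge0}\int_\Om\big(\rho|\bu|^2+|\nabla\sqrt\rho|^2+\rho^\gamma\big)\,dx\le C(K,\gamma),\\
&\int_0^\infty\!\!\int_\Om\big(\rho|\nabla\bu|^2+|\nabla\rho^{\gamma/2}|^2+a\rho^{-2}|\bu|^2\big)\,dx\,dt\le C(K,\gamma).
\end{split}
\end{equation}

\section{Recover the Mellet-Vasseur inequality}\label{sec MV}

In this section we prove \eqref{MV}. From now on, $C$ denotes constants which depend only on $K$, $T$ and $\gamma$. We apply the Gagliardo-Nirenberg inequality
$$
\|f\|_{L^{2+4/d}}^{2+4/d}\le C\|f\|_{H^1}^2\|f\|_{L^2}^{4/d}
$$
to $f=\rho^{\gamma/2}$. With \eqref{bounds}, it gives
\begin{equation}\label{Lp}
\int_Q\rho^p\,dx\,dt\le C,\qquad p=\gamma\Big(1+\frac2d\Big).
\end{equation}

Let $\ell=1+\ln(1+|\bu|^2)$. Then
$$
\varphi'(\bu)=2\ell\bu,\qquad\varphi''(\bu)=2\ell\,\Id+\frac{4\,\bu\otimes\bu}{1+|\bu|^2}.
$$
So $\varphi$ is convex, and $\nabla(\varphi'(\bu))=2\ell\nabla\bu+\mathbf R$ with $|\mathbf R|\le4|\nabla\bu|$. Since $|\Dv\bu|\le\sqrt d\,|\DD\bu|$ and $\ell\ge1$, Young's inequality gives
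\begin{equation*}
\begin{split}
&(\rho^\gamma\Id-\rho\DD\bu):\nabla\big(\varphi'(\bu)\big)\\
&\qquad\le2\ell\big(\sqrt d\,\rho^\gamma|\DD\bu|-\rho|\DD\bu|^2\big)
+4\big(\sqrt d\,\rho^\gamma+\rho|\nabla\bu|\big)|\nabla\bu|\\
&\qquad\le C\ell\rho^{2\gamma-1}+C\rho|\nabla\bu|^2 .
\end{split}
\end{equation*}
Condition \eqref{gamma} means exactly that $1<2\gamma-1<p$. We can therefore write $2\gamma-1=\theta+(1-\theta)p$ with $0<\theta<1$, and
$$
\ell\rho^{2\gamma-1}=\big(\rho\,\ell^{1/\theta}\big)^\theta(\rho^p)^{1-\theta}
\le C\rho(1+|\bu|^2)+\rho^p .
$$
Lemma \ref{lem beta}, with $\bv=\bu$ and $\beta=\varphi$, now yields
$$
\frac{d}{dt}\int_\Om\rho\varphi(\bu)\,dx
\le C\int_\Om\big(\rho+\rho|\bu|^2+\rho^p+\rho|\nabla\bu|^2\big)\,dx
$$
between the switching times. By \eqref{bounds} and \eqref{Lp}, the integral of the right hand side over $(0,T)$ is at most $C$. This proves \eqref{MV}, and Theorem \ref{thm app}. \qed

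\section{Recover the weak solutions as $\e\to0$}\label{sec limit}

In this section we deduce Theorem \ref{thm main} from Theorem \ref{thm app}. Let $\eta_\e\ge0$ be a standard mollifier, and define smooth data by
$$
\bar\rho_\e=\eta_\e*\rho_0+\e,\qquad\bar\rho_\e\bar\bu_\e=\eta_\e*\m_0 .
$$
They converge to $\rho_0$ in $L^\gamma(\Om)$ and to $\m_0$ in $L^1(\Om)$. The vector $\bar\bu_\e(x)$ is the average of $\bu_0(y)$, with weight $\eta_\e(x-y)\rho_0(y)\,dy$, and of $0$, with weight $\e$. For $\beta$ as in Lemma \ref{lem beta}, Jensen's inequality thus gives $\bar\rho_\e\beta(\bar\bu_\e)\le\eta_\e*(\rho_0\beta(\bu_0))$, and so
$$
\int_\Om\bar\rho_\e\beta(\bar\bu_\e)\,dx\le\int_\Om\rho_0\beta(\bu_0)\,dx .
$$
The same argument, with $\nabla\rho_0=2\sqrt{\rho_0}\,\nabla\sqrt{\rho_0}$ in place of $\m_0$, gives
$$
\int_\Om\bar\rho_\e|\nabla\ln\bar\rho_\e|^2\,dx\le4\int_\Om|\nabla\sqrt{\rho_0}|^2\,dx .
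$$
By \eqref{hyp}, Theorem \ref{thm app} applies with $K$ independent of $\e$, and
\begin{equation}\label{E0}
\limsup_{\e\to0}\cE(\bar\rho_\e,\bar\bu_\e)\le\cE(\rho_0,\bu_0).
\end{equation}
Let $a_\e$, $\rho_\e$, $\bu_\e$ be the functions constructed in Section \ref{sec constr}, and let $\m_\e=\rho_\e\bu_\e$. They satisfy \eqref{MV}, \eqref{bounds} and \eqref{Lp} uniformly in $\e$, and by \eqref{pauses},
\begin{equation}\label{a}
\int_0^Ta_\e\,dt\le(T+K)\e .
\end{equation}

We begin with the artificial terms.

\begin{Lemma}\label{lem error}
The right hand sides of \eqref{app} tend to $0$ in $L^1(0,T;H^{-4}(\Om))$ as $\e\to0$.
\end{Lemma}

\begin{proof}
We drop the index $\e$. Recall that $L^1(\Om)\subset H^{-2}(\Om)$, and note that $g'(\rho)\rho\bu=-2\rho^{-2}\bu-\rho\bu$. It is thus enough to show that $a\rho$, $a\rho\bu$, $a\rho^{-2}$ and $a\rho^{-2}\bu$ tend to $0$ in $L^1(Q)$. For the first two, this follows from \eqref{bounds} and \eqref{a}. Next, multiplying the equation for $\rho$ by $\rho^{-1/2}$, we get
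$$
2\frac{d}{dt}\int_\Om\sqrt\rho\,dx=b\int_\Om\sqrt\rho\Dv\bu\,dx
+a\int_\Om\Big(\frac{|\nabla\rho|^2}{2\rho^{3/2}}+\rho^{-5/2}-\sqrt\rho\Big)dx .
$$
With \eqref{bounds}, this shows that $\int_Qa\rho^{-5/2}\le C$. By H\"older's inequality, \eqref{a} and \eqref{bounds},
\begin{align*}
\int_Qa\rho^{-2}&\le\Big(\int_Qa\rho^{-5/2}\Big)^{4/5}\Big(\int_Qa\Big)^{1/5}\le C\e^{1/5},\\
\int_Qa\rho^{-2}|\bu|&\le\Big(\int_Qa\rho^{-2}\Big)^{1/2}\Big(\int_Qa\rho^{-2}|\bu|^2\Big)^{1/2}\le C\e^{1/10}.\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{lem compact}
There are $\rho\ge0$ and $\bu$, with $\rho^\gamma$, $\rho|\bu|^2$ and $\rho\varphi(\bu)$ in $L^\infty(0,T;L^1(\Om))$, such that along a sequence $\e\to0$,
\begin{align*}
&\rho_\e\to\rho\quad\text{a.e. and in }L^\gamma(Q),\qquad\bu_\e\to\bu\quad\text{a.e. on }\{\rho>0\},\\
&\sqrt{\rho_\e}\,\bu_\e\to\sqrt\rho\,\bu\quad\text{in }L^2(Q).
\end{align*}
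\end{Lemma}

\begin{proof}
We use the Aubin-Lions lemma in the following form \cite[Corollary 4]{Simon}: a family which is bounded in $L^1(0,T;W^{1,1}(\Om))$, and whose time derivatives are bounded in $L^1(0,T;H^{-4}(\Om))$, is relatively compact in $L^1(Q)$. We have $\nabla\rho_\e=2\sqrt{\rho_\e}\,\nabla\sqrt{\rho_\e}$ and
\begin{equation}\label{Ge}
\nabla\m_\e=\sqrt{\rho_\e}\,\big(\sqrt{\rho_\e}\,\nabla\bu_\e\big)+2\sqrt{\rho_\e}\,\bu_\e\otimes\nabla\sqrt{\rho_\e}.
\end{equation}
So \eqref{bounds} gives the first condition for $(\rho_\e,\m_\e)$. It also bounds the fluxes in \eqref{app} in $L^1(Q)$, which together with Lemma \ref{lem error} gives the second. Along a sequence, $(\rho_\e,\m_\e)$ thus converges to some $(\rho,\m)$ in $L^1(Q)$ and almost everywhere. Since $p>\gamma$ in \eqref{Lp}, $\rho_\e$ also converges in $L^\gamma(Q)$.

We have $\m=0$ almost everywhere on $\{\rho=0\}$, because
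$$
\int_{\{\rho=0\}}|\m_\e|\le C\Big(\int_{\{\rho=0\}}\rho_\e\Big)^{1/2}\to0 .
$$
Set $\bu=\m/\rho$ on $\{\rho>0\}$ and $\bu=0$ elsewhere. Then $\m=\rho\bu$, and $\bu_\e\to\bu$ almost everywhere on $\{\rho>0\}$. The three bounds in $L^\infty(0,T;L^1(\Om))$ follow from \eqref{bounds}, \eqref{MV} and Fatou's lemma.

Let $\pi_L$ be the projection of $\R^d$ onto the closed ball of radius $L$. Since $\sqrt{\rho_\e}\to\sqrt\rho$ in $L^2(Q)$, dominated convergence shows that
$$
\sqrt{\rho_\e}\,\pi_L(\bu_\e)-\sqrt\rho\,\pi_L(\bu)
=(\sqrt{\rho_\e}-\sqrt\rho)\,\pi_L(\bu_\e)+\sqrt\rho\,\big(\pi_L(\bu_\e)-\pi_L(\bu)\big)
$$
tends to $0$ in $L^2(Q)$. On the other hand, $|\bv-\pi_L(\bv)|^2\le\varphi(\bv)/\ln(1+L^2)$ for all $\bv\in\R^d$. Hence
$$
\limsup_{\e\to0}\|\sqrt{\rho_\e}\,\bu_\e-\sqrt\rho\,\bu\|_{L^2(Q)}^2\le\frac{C}{\ln(1+L^2)},
$$
and we let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
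We check that the pair $(\rho,\bu)$ of Lemma \ref{lem compact} is a weak solution.

\vskip0.2cm
\emph{Regularity.} By \eqref{bounds} and the strong convergence of $\rho_\e$, along a further subsequence,
$$
\nabla\sqrt{\rho_\e}\rightharpoonup\nabla\sqrt\rho,\qquad
\nabla\rho_\e^{\gamma/2}\rightharpoonup\nabla\rho^{\gamma/2},\qquad
\sqrt{\rho_\e}\,\nabla\bu_\e\rightharpoonup\widetilde\GG
$$
weakly in $L^2(Q)$ for some $\widetilde\GG$, and $\nabla\sqrt\rho\in L^\infty(0,T;L^2(\Om))$. Let $\GG=\mathbf 1_{\{\rho>0\}}\widetilde\GG$. Each product in \eqref{Ge} has one factor converging strongly in $L^2(Q)$ and one converging weakly. So \eqref{G} holds, that is, $\sqrt\rho\,\nabla\bu=\GG\in L^2(Q)$. The other bounds are part of Lemma \ref{lem compact}.

\vskip0.2cm
\emph{Equations and initial data.} Let $b_\e=1-a_\e$. By \eqref{a}, $b_\e\to1$ in measure, and $0\le b_\e\le1$. Therefore $b_\e\sqrt{\rho_\e}\to\sqrt\rho$ in $L^2(Q)$, and
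\begin{gather*}
b_\e\m_\e\to\rho\bu,\qquad b_\e\rho_\e\bu_\e\otimes\bu_\e\to\rho\bu\otimes\bu,\qquad
b_\e\rho_\e^\gamma\to\rho^\gamma\qquad\text{in }L^1(Q),\\
b_\e\rho_\e\DD\bu_\e\rightharpoonup\sqrt\rho\,\GG^s=\rho\DD\bu\qquad\text{weakly in }L^1(Q).
\end{gather*}
We test \eqref{app} with a scalar function $\zeta$ and a vector field $\psi$, both in $C_c^\infty([0,T)\times\Om)$. Thanks to Lemma \ref{lem error}, we obtain in the limit
\begin{gather*}
\int_\Om\rho_0\,\zeta(0)+\int_Q\big(\rho\,\zeta_t+\rho\bu\cdot\nabla\zeta\big)=0,\\
\int_\Om\m_0\cdot\psi(0)+\int_Q\Big(\rho\bu\cdot\psi_t
+\big(\rho\bu\otimes\bu+\rho^\gamma\Id-\rho\DD\bu\big):\nabla\psi\Big)=0 .
\end{gather*}
This gives \eqref{NS}. Since the fluxes are in $L^1(Q)$, it also shows that $(\rho,\rho\bu)$ belongs to $C([0,T];H^{-3}(\Om))$ and equals $(\rho_0,\m_0)$ at $t=0$. In particular, $\int_\Om\rho(t)\,dx=\int_\Om\rho_0\,dx$.

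\vskip0.2cm
\emph{Energy inequality.} By \eqref{E},
$$
\cE(\rho_\e,\bu_\e)(t)+\int_0^t\!\int_\Om\rho_\e|\DD\bu_\e|^2\,dx\,ds\le\cE(\bar\rho_\e,\bar\bu_\e).
$$
For almost every $t$, we apply Fatou's lemma to the first term, weak lower semicontinuity to the second, and \eqref{E0} to the right hand side. As $|\GG^s|\le|\widetilde\GG^s|$, we find
$$
\cE(\rho,\bu)(t)+\int_0^t\!\int_\Om\rho|\DD\bu|^2\,dx\,ds\le\cE(\rho_0,\bu_0).
$$
The difference $\Pi(\rho)-\rho^\gamma/(\gamma-1)$ is affine in $\rho$, and the mass is conserved. So this inequality is \eqref{energy}, and the proof is complete.
\end{proof}

\end{document}
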